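# Exponentially small flux through torus free barriers in the standard nontwist map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work by Mugnaine, Caldas, Szezech, Viana and Morrison indicates that twin islands of even period obstruct transport in the standard nontwist map after the shearless curve has disappeared. We prove that such torus free barriers exist and determine how much they leak. For every rational winding number with even denominator $q$, there is a tongue of parameters in which the shearless curve is absent, yet the flux across a central curve is at most $C\exp(-c/b^q)$, where $b$ is the perturbation amplitude. For period two, we prove that the shearless curve is absent for all parameters beyond the collision of the hyperbolic orbits. Near the tip of the period-two tongue we obtain an asymptotic formula for the flux, with explicit exponents and a universal prefactor that we prove to be positive. The formula contains two competing channels. Trajectories cross mainly inside the dipoles when $b$ is less than $\sqrt2$ times its collision value, and mainly between the dipoles when $b$ is larger.

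## 1. Introduction

In an area preserving map, an invariant curve that encircles the cylinder forbids transport between its two sides. When the curve is destroyed, transport may still be limited by partial barriers, such as cantori or chains of stable and unstable manifolds. The strength of a partial barrier is measured by its flux, the area carried across it in one iteration. For a barrier made of manifolds, the flux is a sum of lobe areas [1].

The usual model for systems whose frequency has an extremum is the standard nontwist map (SNM) [2,3]. Its island chains come in twins, separated by a shearless curve. Twins of odd period reconnect before they collide, and the associated transport was studied in [4]. For twins of even period, the hyperbolic orbits collide and leave a row of dipoles [3,5]. The symmetries of the map locate the shearless curve and give exact collision thresholds [6,7]. Numerically, these thresholds organize the breakup diagram [8].

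Mugnaine et al. [9] found that transport stays very weak far beyond the period-two collision. They traced this to a chain of nearly coincident manifolds running through the dipoles, which they named a *torus free barrier* (TFB). They also saw trajectories cross inside a dipole for one parameter value and between dipoles for another. Their evidence is numerical and concerns period two. We know of no proof that the barrier is torus free, no formula for its flux, and no explanation of the change of route.

Computing the flux is a problem of exponentially small splitting of separatrices. Lazutkin's approach [10,11] reduces such problems to a parameter-free equation near a complex singularity and to its Stokes constant. A recent general theorem for standard-like maps is given in [12], where the nonvanishing of that constant is a hypothesis. For the Hénon map, Gelfreich and Sauzin [13] deduced nonvanishing from positivity. These results do not cover the TFB, which turns out to be governed by an orientation reversing map with multipliers close to $1$ and $-1$. We borrow Lazutkin's strategy and the idea of using positivity, and we prove the estimates needed here.

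The paper proceeds as follows. Section 2 explains the role of parity and gives a nonperturbative criterion for the absence of the shearless curve. Section 3 constructs barriers of every even period. Section 4 states the asymptotic formula for the period-two flux and compares it with the observations of [9]. Section 5 proves the formula, and Sec. 6 contains the conclusions.

## 2. Parity and symmetry in the standard nontwist map

With $\theta=2\pi x$, the SNM is the map $M(\theta,y)=(\bar\theta,\bar y)$ of the cylinder given by

$$
\bar y=y-b\sin\theta,\qquad \bar\theta=\theta+2\pi a(1-\bar y^2),\qquad a,b>0. \tag{1}
$$

It commutes with $S(\theta,y)=(\theta+\pi,-y)$, and we call a set *symmetric* if $S$ preserves it. By the shearless curve we always mean the central, symmetric one [7,8]. We use only that it is a noncontractible Jordan curve invariant under $M$ and $S$, so it may meander and need not be smooth.

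The *flux* $\Phi(\mathcal C)$ across a graph $\mathcal C$ is the area, in the variables $(x,y)$, of the set of points below $\mathcal C$ whose image is above $\mathcal C$. By area preservation, the points that cross upwards within $N$ iterations have area at most $N\Phi(\mathcal C)$.

The symmetry $S$ has no fixed points, so a symmetric periodic orbit has even period. The points of such an orbit of period $2k$ are fixed points of $SM^k$. This map has determinant $-1$ and exchanges the two ends of the cylinder. Orbits of odd period never produce such fixed points, and this is where parity enters.

We need the following theorem of Ushiki [14], whose short proof we recall.

**Lemma 1.** *If $P\ne P'$ are saddle fixed points of a biholomorphism of $\mathbb C^2$, then $W^u(P)\cap W^s(P')$ contains no arc.*

*Proof.* The complex manifolds are the images of injective holomorphic immersions $\gamma^u,\gamma^s:\mathbb C\to\mathbb C^2$. If they share an arc, the analytic set $\{\gamma^u(z)=\gamma^s(w)\}$ has nonisolated points. These points form a closed set, which is the graph of a biholomorphism between open subsets of $\mathbb C$. Gluing the two planes along it gives a connected Riemann surface with a nonconstant holomorphic map to $\mathbb C^2$. The surface contains $\mathbb C$ as a proper subset, because $P'\notin W^u(P)$. By uniformization it is the sphere, contradicting Liouville's theorem. ∎

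**Theorem 1.** *Suppose that a lift $F$ of $SM^k$ to the plane has fixed points, all of them hyperbolic. Then $M$ has no shearless curve. In particular, there is no shearless curve whenever*

$$
a>\tfrac12,\qquad b>b_c(a):=\sqrt{4-2/a}.
$$

*Proof.* Let $\Gamma$ be a shearless curve. The map $SM^k$ exchanges its two sides, so every fixed point of $SM^k$ lies on $\Gamma$. The lift of $\Gamma$ is a line on which $F$ acts as an increasing homeomorphism with a discrete periodic set of fixed points. Between two consecutive fixed points, all orbits run from one endpoint to the other. Since $F$ extends to a biholomorphism of $\mathbb C^2$, this contradicts Lemma 1.

For the last assertion, put

$$
y=\tfrac b2 v,\qquad \varepsilon=\tfrac{\pi}{2}ab^2,\qquad \sigma=\sin\alpha=b_c/b,\qquad 0<\alpha<\tfrac\pi2 .
$$

A lift $G$ of $SM$ is then

$$
\bar v=2\sin\theta-v,\qquad \bar\theta=\theta+\varepsilon(\sigma^2-\bar v^2). \tag{2}
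$$

Its fixed points have $v=\sin\theta$ and $\theta=\pm\alpha$ mod $\pi$. At these points $\det DG=-1$ and $\operatorname{tr}DG=-2\varepsilon\sin2\theta\ne0$, so they are saddles. ∎

The value $b_c$ is the known collision threshold [3,6,8]. For $a=0.53$ it equals $0.4758\ldots$, close to the breakup value $0.4754$ reported in [9]. Theorem 1 applies to both even cases studied there beyond the breakup, $b=0.53$ and $b=0.80$.

## 3. Torus free barriers of every even period

**Theorem 2.** *Let $p/q\in(0,1)$ be a reduced fraction with $q=2k$. There are $C,c>0$ such that, for every sufficiently small $b>0$, there is an interval $J(b)$ within distance $Cb$ of $p/q$ with the following properties.*

1. *Its length satisfies $0<|J(b)|\le Cb^q$.*
2. *For all but finitely many $a\in J(b)$, the map has symmetric hyperbolic orbits of winding number $p/q$ and no shearless curve.*
3. *For every $a\in J(b)$, there is a symmetric analytic graph $\mathcal C$ with $\Phi(\mathcal C)\le C\exp(-c/b^q)$.*

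The bound on the width has the same form as Arnold's bound for circle maps [15]. The proof occupies the next two subsections. Throughout the paper, $C$ and $c$ denote positive constants that may change from line to line.

### 3.1 The tongue

Since $p$ is odd, $SM^k$ has the lift $F(\theta,y)=(\theta+X,-y+Y)$, where

$$
X=2\pi k\Big(a-\frac pq\Big)-2\pi a\sum_{j=1}^k y_j^2,\qquad Y=b\sum_{j=0}^{k-1}\sin\theta_j,
$$

and $(\theta_j,y_j)=M^j(\theta,y)$. Both $X$ and $Y$ are holomorphic functions of $a$, $y$ and $be^{\pm i\theta}$. At $(a,y,be^{\pm i\theta})=(p/q,0,0)$, the Jacobian of $(X,Y-2y)$ with respect to $(a,y)$ is $\operatorname{diag}(2\pi k,-2)$. The fixed point equations $X=0$, $Y=2y$ therefore have a unique local solution

$$
a=a_*(\theta),\qquad y=\psi_0(\theta),\qquad |a_*-p/q|+|\psi_0|\le Cbe^{|\operatorname{Im}\theta|},
$$

holomorphic in the strip $be^{|\operatorname{Im}\theta|}\le c$.

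Set $J(b)=a_*(\mathbb R)$. Every real fixed point has $|y|\le kb/2$. Hence, for $a\in J(b)$, the real fixed points of $F$ are exactly the points $(\theta,\psi_0(\theta))$ with $a_*(\theta)=a$.

To see that $a_*$ is not constant, we use Ax's theorem [16]: if $r\ge1$ holomorphic germs $f_1,\dots,f_r$ of one variable are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(f_1,\dots,f_r,e^{f_1},\dots,e^{f_r})$ has transcendence degree at least $r+1$.

Suppose that $a_*\equiv a$. The iterates $(\theta_j,y_j)$ of $(\theta,\psi_0(\theta))$ are then functions of $\theta$ with $\theta_{j+q}=\theta_j+2\pi p$ and $y_{j+q}=y_j$. Let $r\ge1$ be the rank of the $\theta_j$ over $\mathbb Q$ modulo constants. The field they generate over $\mathbb C$ has transcendence degree at most $r$. The second equation in (1) makes every $y_j$ algebraic over this field. The first equation then does the same for every $e^{i\theta_j}$. This contradicts Ax's theorem, so $|J(b)|>0$.

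The solution curve in $(\theta,y,a)$ has tangent $(1,\psi_0',a_*')$. Hence $DF$ can have the eigenvalue $1$ only where $a_*'=0$. Since $\det DF=-1$, all other fixed points are hyperbolic. There are finitely many critical values of $a_*$ on the real axis, and Theorem 1 gives assertion 2.

Finally, take $a=\max J(b)$. The $M$-orbit of a fixed point of $F$ consists of $q$ fixed points on the graph of $\psi_0$, with distinct angles $\theta_j$ mod $2\pi$. Each angle is a multiple zero of $a_*-a$. Thus

$$
\frac{a_*(\theta)-a}{\prod_{j=1}^q\big(1-\cos(\theta-\theta_j)\big)}
$$

is holomorphic and periodic in the strip, and it is $O(b^q)$ on the boundary. The maximum principle proves assertion 1. It also gives

$$
|a_*(\theta)-a|\le Cb^q\qquad\text{for all } a\in J(b),\ |\operatorname{Im}\theta|\le5. \tag{3}
$$

### 3.2 The barrier

We now iterate with a loss of analyticity at each step, as in Neishtadt's averaging [17]. Fix $a\in J(b)$, put $\eta=b^q$, and let $\|\cdot\|_r$ be the supremum on $|\operatorname{Im}\theta|\le r$. The failure of a periodic graph $y=\psi(\theta)$ to be $F$-invariant is measured by

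$$
\mathcal E\psi(\theta)=\psi(\theta+X)+\psi(\theta)-Y,
$$

where $X$ and $Y$ are evaluated at $(\theta,\psi(\theta))$. By (3), both $X$ and $Y-2y$ are $O(\eta)$ on the graph of $\psi_0$, so $\|\mathcal E\psi_0\|_4\le C\eta$.

Consider a ball $\|\psi-\psi_0\|_r\le C_1\eta$ with $r\le4$ and any fixed $C_1$. In this ball $X=O(\eta)$ and $X_y,Y_y=O(b)$. The derivative of $\mathcal N\psi=\psi-\frac12\mathcal E\psi$ is

$$
\delta\mapsto-\tfrac12[\delta(\theta+X)-\delta(\theta)]-\tfrac12[\psi'(\theta+X)X_y-Y_y]\,\delta(\theta).
$$

Take $s=C_2\eta$ with $C_2$ large. For small $b$, Cauchy's estimate gives

$$
\|\mathcal N\psi-\mathcal N\tilde\psi\|_{r-s}\le\tfrac12\|\psi-\tilde\psi\|_r. \tag{4}
$$

The iterates $\psi_n=\mathcal N^n\psi_0$ therefore satisfy $\|\psi_{n+1}-\psi_n\|_{4-ns}\le C2^{-n}\eta$, and they stay in the ball if $C_1$ is large. After $\lfloor1/s\rfloor$ steps we have a function $\psi$ with $\|\mathcal E\psi\|_3\le Ce^{-c/\eta}$. Its graph $\mathcal C$ is real and symmetric, since $\psi_0$ has these properties and $\mathcal N$ preserves them.

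On this graph, $M$ changes $\theta$ by a real constant plus $O(b^2)$. So $M\mathcal C$ is the graph of a function $\tilde\psi=O(b)$, holomorphic for $|\operatorname{Im}\theta|\le5/2$. Because $M$ commutes with $F$, we have $\|\mathcal E\tilde\psi\|_2\le Ce^{-c/\eta}$, and $F$ moves the points of $M\mathcal C$ by $O(\eta)$. The latter fact gives $Y-2\tilde\psi=O(\eta)$, hence $\|\tilde\psi-\psi_0\|_2\le C\eta$. After enlarging $C_1$, (4) yields

$$
\|\psi-\tilde\psi\|_{r-s}\le\tfrac12\|\psi-\tilde\psi\|_r+Ce^{-c/\eta}\qquad(r\le2).
$$

Applying this $\lfloor1/s\rfloor$ times gives $\|\psi-\tilde\psi\|_1\le Ce^{-c/\eta}$. The flux is at most the area between $\mathcal C$ and $M\mathcal C$, which proves assertion 3. ∎

## 4. Transport across the period-two barrier

For period two the upper bound can be replaced by an asymptotic equality. Let $a>1/2$ and $b>b_c$, and recall that $\sin\alpha=b_c/b$. The four saddles of (2) divide the circle into two *dipole* intervals, $|\theta|<\alpha$ mod $\pi$, and two *gaps* between them.

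**Theorem 3.** *Let $\alpha$ range over a compact subset of $(0,\pi/2)$, and let $a>1/2$ be sufficiently close to $1/2$.*

1. *There is a symmetric graph $\mathcal C$ made of arcs of the stable and unstable manifolds of the four saddles, joined at transverse heteroclinic points. The curves $\mathcal C$ and $M\mathcal C$ enclose one lobe of area $A_{\rm dip}$ in each dipole and one of area $A_{\rm gap}$ in each gap, and $\Phi(\mathcal C)=A_{\rm dip}+A_{\rm gap}$.*

2. *As $a\downarrow1/2$, uniformly in $\alpha$,*

$$
A_{\rm dip}\sim\Theta\exp\Big[-\frac{(\frac\pi2-\alpha)\tan\alpha}{2a-1}\Big],\qquad
A_{\rm gap}\sim\Theta\exp\Big[-\frac{\alpha\tan\alpha}{2a-1}\Big]. \tag{5}
$$

*The constant $\Theta$ is strictly positive and independent of $\alpha$. It is given by (7) below.*

3. *No $M$-invariant Jordan curve, symmetric or not, meets $\mathcal C$.*

To define $\Theta$, write

$$
\frac1{\cos(\zeta/2)}=\sum_{j\ge0} s_j\zeta^{2j},\qquad \frac{\zeta/2}{\sin(\zeta/2)}=\sum_{j\ge0} c_j\zeta^{2j}.
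$$

Starting from $z_0=1$, define four sequences by

$$
\begin{aligned}
u_n&=\sum_{j=0}^n s_j\frac{\Gamma(2n+\frac12)}{\Gamma(2n-2j+\frac12)}z_{n-j},&\qquad w_n&=\sum_{j=0}^n u_ju_{n-j},\\
r_n&=\sum_{j=0}^n c_j\frac{(2n)!}{(2n-2j)!}w_{n-j},& (4n+1)z_n&=\sum_{j=0}^n z_jr_{n-j}.
\end{aligned}\tag{6}
$$

For $n\ge1$, the last right-hand side equals $3z_n$ plus a polynomial in earlier terms, so (6) is a recursion. For example, $z_1=13/96$ and $w_1=11/24$. Then

$$
\Theta=\lim_{n\to\infty}\frac{\pi^{2n}w_n}{2\sqrt2\,\Gamma(2n+\frac32)}. \tag{7}
$$

The exponents in (5) coincide at $\alpha=\pi/4$. For a fixed ratio $b/b_c<\sqrt2$, asymptotically all of the flux passes inside the dipoles. For $b/b_c>\sqrt2$, it passes between them.

Theorem 3 does not specify how close $a$ must be to $1/2$, so the following comparison with [9] is only indicative. For $a=0.53$, the predicted change of route is at $b\approx0.67$. Substitution in (5) gives:

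| $b$ | dipole exponent | gap exponent | crossing seen in [9] |
|---|---|---|---|
| 0.53 | $-15.5$ | $-37.9$ | inside a dipole |
| 0.80 | $-11.5$ | $-7.9$ | between dipoles |

In both cases the observed route is the one with the larger lobe. The first row also suggests why no lobes were visible between the dipoles at $b=0.53$.

## 5. Transport mechanism: splitting of the manifolds

This section proves Theorem 3. All estimates are uniform in $\alpha$. We treat the dipole and the gap together by setting

$$
(\varphi,g,\chi,\beta)=(\theta,\ \sin,\ 1,\ \alpha)\qquad\text{or}\qquad(\tfrac\pi2-\theta,\ \cos,\ -1,\ \tfrac\pi2-\alpha),
$$

respectively. In both cases the interval is $|\varphi|<\beta$, and

$$
g(\beta)=\sigma,\qquad g(-\varphi)=-\chi g(\varphi),\qquad \chi(\sigma^2-g^2)=\sin^2\beta-\sin^2\varphi .
$$

The saddle $(\varphi,v)=(\beta,\sigma)$ has multipliers $e^{-h}$ and $-e^h$, where

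$$
\sinh h=\varepsilon\sin2\beta=2\pi(2a-1)\cot\alpha. \tag{8}
$$

A curve $\gamma(t)=(\varphi(t),v(t-\frac12))$ satisfies $G\gamma(t)=\gamma(t+1)$ exactly when

$$
\begin{aligned}
v(t+\tfrac12)+v(t-\tfrac12)&=2g(\varphi(t)),\\
\varphi(t+\tfrac12)-\varphi(t-\tfrac12)&=\chi\varepsilon\,(\sigma^2-v(t)^2).
\end{aligned}\tag{9}
$$

### 5.1 The manifolds in complex time

Let $\kappa=h/\sin2\beta=\varepsilon(1+O(h^2))$. Our first approximation is the odd solution of $\dot\varphi_0=\kappa(\sin^2\beta-\sin^2\varphi_0)$:

$$
e^{2i\varphi_0}=\frac{\cosh(ht/2+i\beta)}{\cosh(ht/2-i\beta)},\qquad
\dot\varphi_0=\frac{h\sin2\beta}{2(\cosh ht+\cos2\beta)}. \tag{10}
$$

Its singularities lie on the imaginary axis. The nearest ones are $\pm iT$, with $T=(\pi-2\beta)/h$. For a large fixed $K$, we work in the sector

$$
\Omega=\{|\operatorname{Im}t|<\operatorname{Re}t+T-K\}
$$

with the weights

$$
d=\min(h^{-1},|t-iT|,|t+iT|),\qquad m=(hd)^{-1/2},\qquad E=|e^{-ht}|.
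$$

In $\Omega$ we have $d\ge K/\sqrt2$, $E\le e^\pi$ and $\varepsilon m^2\asymp1/d$. Formula (10) gives

$$
|\dot\varphi_0|\asymp E/d,\qquad |e^{\pm i\varphi_0}|\le Cm,\qquad |\ddot\varphi_0/\dot\varphi_0|=|\kappa\sin2\varphi_0|\le C/d, \tag{11}
$$

with constants independent of $K$.

Let $\Lambda$ be the broken line from $\infty e^{-i\pi/4}$ through $0$ to $\infty e^{i\pi/4}$. For $f$ bounded and holomorphic in $\Omega$, define

$$
\mathcal K_1f(t)=\frac1i\int_\Lambda\frac{f(t+s)}{\cos\pi s}\,ds,\qquad
\mathcal K_2f(t)=\frac{\pi}{2i}\int_\Lambda\frac{f(t+s)}{\cos^2\pi s}\,ds .
$$

These functions are defined on all of $\Omega$, since $\Omega+\Lambda\subset\Omega$. The residue theorem gives

$$
\mathcal K_1f(t+\tfrac12)+\mathcal K_1f(t-\tfrac12)=2f(t),\qquad
\mathcal K_2f(t+\tfrac12)-\mathcal K_2f(t-\tfrac12)=\dot f(t). \tag{12}
$$

Both kernels decay exponentially. Moving $\Lambda$ to the imaginary axis shows that they have integral $1$ and first moment $0$. Every weight $w=d^{-\nu}E^{l}$ with $l\ge0$ satisfies $w(t+s)\le(1+|s|)^{|\nu|}w(t)$ for $s\in\Lambda$. By Taylor's formula,

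$$
|f|\le w\ \Rightarrow\ |\mathcal K_jf|\le Cw,\qquad
\big(|\dot f|\le w\ \text{ or }\ |\ddot f|\le w\big)\ \Rightarrow\ |\mathcal K_jf-f|\le Cw. \tag{13}
$$

The operators also commute with differentiation and preserve reality.

By (12), we obtain a solution of (9) from any solution of

$$
\dot\varphi=N(\varphi):=\chi\varepsilon\,\mathcal K_2\big[\sigma^2-(\mathcal K_1g(\varphi))^2\big],\qquad v=\mathcal K_1g(\varphi), \tag{14}
$$

that tends to $(\beta,\sigma)$ as $\operatorname{Re}t\to\infty$. The limit fixes the constant of integration in the second line of (9). We solve (14) in the norm

$$
\|\phi\|=\sup_\Omega E^{-2}\big(d^2|\phi|+d^3|\dot\phi|\big).
$$

**Proposition 1.** *There are $R$ and $K$ such that, for small $h$, (14) has a solution $(\varphi^s,v^s)$ in $\Omega$ with*

$$
\|\varphi^s-\varphi_0\|\le R,\qquad v^s=g(\varphi_0)+O(md^{-2}).
$$

*On the real axis it is real and $\dot\varphi^s>0$.*

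*Proof.* We first estimate the residual $r=N(\varphi_0)-\dot\varphi_0$. By (11), the $j$-th derivative of $g(\varphi_0)$ is $O(md^{-j})$ for $j\le2$. Hence (13) gives

$$
\mathcal K_1g(\varphi_0)=g(\varphi_0)+O(md^{-2}),\qquad
\mathcal K_2\big[(\mathcal K_1g(\varphi_0))^2\big]=g(\varphi_0)^2+O(m^2d^{-2}).
$$

It follows that $r=O(d^{-3})$.

For $\operatorname{Re}t\ge4/h$, the residual is a holomorphic function of $z=e^{-ht}$ on a fixed disc. It is bounded by $Ch^3$ and vanishes at $z=0$. By (12), $\mathcal K_2\mathcal K_1z=(h/\sinh h)z$. Writing $\varphi_0=\beta+\varphi_1z+\cdots$ and using (8), the linear term of $N(\varphi_0)$ is

$$
-\varepsilon\sin2\beta\,\frac h{\sinh h}\,\varphi_1z=-h\varphi_1z .
$$

This equals the linear term of $\dot\varphi_0$. The Schwarz lemma now gives $|r|\le CE^2d^{-3}$ throughout $\Omega$.

The operator $L\phi=\dot\phi+\kappa\sin(2\varphi_0)\phi$ has the inverse

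$$
L^{-1}f(t)=-\dot\varphi_0(t)\int_0^\infty\frac{f(t+s)}{\dot\varphi_0(t+s)}\,ds .
$$

Since $|\arg(t\mp iT)|\le3\pi/4$ in $\Omega$, we have $\int_0^\infty(Ed^{-2})(t+s)\,ds\le CE(t)/d(t)$. Thus $|f|\le E^2d^{-3}$ implies $\|L^{-1}f\|\le C$.

For $\varphi=\varphi_0+\phi$, equation (14) becomes

$$
\phi=L^{-1}(r+Q(\phi)),\qquad Q(\phi)=N(\varphi_0+\phi)-N(\varphi_0)+\kappa\sin(2\varphi_0)\phi .
$$

Choose $R\ge2\|L^{-1}r\|$ independently of $K$ and $h$, and take $K\ge R$. On the ball $\|\phi\|\le R$ we have $|\phi|,|\dot\varphi|\le C/d$, and

$$
DQ(\phi)\delta=-2\chi\varepsilon\,\mathcal K_2\big[\mathcal K_1g(\varphi)\cdot\mathcal K_1(g'(\varphi)\delta)\big]+\kappa\sin(2\varphi_0)\delta .
$$

By (13) with first derivatives, replacing the operators $\mathcal K_j$ by the identity changes this by $O(E^2d^{-4}\|\delta\|)$. What remains is $(\kappa\sin2\varphi_0-\varepsilon\sin2\varphi)\delta$, which obeys the same bound. So $L^{-1}Q$ has Lipschitz constant at most $C/K$, and the contraction principle applies for large $K$.

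The estimate for $v^s$ follows from (13). Reality follows from uniqueness, and $\dot\varphi^s>0$ follows from $|\dot\phi/\dot\varphi_0|\le C/K$. ∎

This solution parametrizes a branch of the stable manifold of the saddle at $\varphi=\beta$. A branch of the unstable manifold of the saddle at $\varphi=-\beta$ is given by

$$
\varphi^u(t)=-\varphi^s(-t),\qquad v^u(t)=-\chi v^s(-t).
$$

This pair solves (9) in $-\Omega$ and is approximated there by the same functions $\varphi_0$ and $g(\varphi_0)$.

### 5.2 Distance between the manifolds

Write $V^{s,u}(t)=v^{s,u}(t-\frac12)$. For a large fixed $K_1$, let

$$
\Pi=\{|\operatorname{Re}t|\le4,\ |\operatorname{Im}t|\le T-K_1\}.
$$

On $\Pi$ we have $E\asymp1$ and $d\asymp T-|\operatorname{Im}t|$. Discs of radius $cd$ about points of $\Pi$ lie in $\Omega\cap(-\Omega)$. The estimates of Proposition 1 can therefore be differentiated, each derivative gaining a factor $1/d$.

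Within a bounded distance of $t\in\Pi$ we have $\dot\varphi^u=\dot\varphi_0(t)(1+O(1/d))$. Also $\varphi^u-\varphi^s=O(d^{-2})$. Hence there is a unique holomorphic function $\rho(t)=t+O(1/d)$ with $\varphi^u(\rho(t))=\varphi^s(t)$. Define

$$
\Delta(t)=V^u(\rho(t))-V^s(t),\qquad D(t)=\sqrt\varepsilon\,\dot\varphi^s(t)\Delta(t).
$$

For real $t$, $\Delta$ is the vertical distance between the manifolds. Since $\Delta=O(md^{-2})$, the function $D$ is uniformly bounded on $\Pi$.

**Lemma 2.** *If $t,t+1\in\Pi$, then*

$$
D(t+1)=-\big(1+O(d^{-3})\big)D(t),\qquad |\rho(t+1)-\rho(t)-1|\le Cd^{3/2}|D(t)|. \tag{15}
$$

*Proof.* Put $t_1=\rho(t)+1$, $t_2=\rho(t+1)$ and $B=V^u(t_1)+V^s(t+1)$. Applying $G$ to the two points with abscissa $\varphi^s(t)$ gives

$$
V^u(t_1)-V^s(t+1)=-\Delta(t),\qquad \varphi^u(t_1)-\varphi^u(t_2)=\chi\varepsilon B\Delta(t).
$$

The second identity proves the estimate for $\rho$. Together, the two identities give

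$$
\Delta(t+1)=-(1+\chi\varepsilon B\ell)\Delta(t),\qquad \ell=\frac{V^u(t_1)-V^u(t_2)}{\varphi^u(t_1)-\varphi^u(t_2)},
$$

where $\ell$ is the ratio of derivatives if $t_1=t_2$. Differentiating (9), we also have

$$
\frac{\dot\varphi^s(t)}{\dot\varphi^s(t+1)}=1+\chi\varepsilon B_0\ell_0,\qquad B_0=2V^s(t+1),\quad \ell_0=\frac{\dot V^s(t+1)}{\dot\varphi^s(t+1)} .
$$

Both $B_0$ and $\ell_0$ are $O(m)$. Since $t_1,t_2=t+1+O(1/d)$, both $B-B_0$ and $\ell-\ell_0$ are $O(md^{-2})$. The ratio $(1+\chi\varepsilon B\ell)/(1+\chi\varepsilon B_0\ell_0)$ is therefore $1+O(d^{-3})$. ∎

The minus sign in (15) comes from the reversal of orientation. It makes the splitting oscillate with frequency $\pi$ instead of $2\pi$.

Fix $Y\ge K_1$, and let $|\operatorname{Re}t|\le3$ and $|\operatorname{Im}t|\le T-Y-1$. Integrate $D(s)/(2i\sin\pi(s-t))$ around the rectangle with sides $\operatorname{Re}s=\operatorname{Re}t\pm\frac12$ and $\operatorname{Im}s=\pm(T-Y)$. The only pole inside is $s=t$, so

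$$
D(t)=\frac12\int\frac{D(t+iy+\frac12)+D(t+iy-\frac12)}{\cosh\pi y}\,dy+I_+(t)+I_-(t). \tag{16}
$$

Here the integral runs over $|\operatorname{Im}t+y|\le T-Y$, and $I_\pm$ are the contributions of the top and bottom sides.

Let $W(t)=e^{-\pi T}\cosh(\pi\operatorname{Im}t)$, and let $\mu$ be the supremum of $|D|/W$ over $|\operatorname{Re}t|\le3$, $|\operatorname{Im}t|\le T-Y$. We have $W(t+iy)\le2W(t)\cosh\pi y$. By (15), the integral in (16) is at most

$$
C\mu W(t)\int d(t+iy)^{-3}\,dy\le C\mu Y^{-2}W(t). \tag{17}
$$

Because $D$ is bounded, $|I_\pm|\le C_YW$. For the same reason, $|D|\le C_YW$ when $|\operatorname{Im}t|\ge T-Y-1$. Choosing one large $Y$ gives $\mu\le\mu/2+C$, so

$$
|D(t)|\le CW(t)\qquad(t\in\Pi,\ |\operatorname{Re}t|\le3). \tag{18}
$$

### 5.3 The limit at the singularity

Put $t=iT+\tau$ and $\omega=e^{-i\chi\pi/4}$. As $h\to0$, the sets $\Omega-iT$ exhaust the half-plane $H=\{\operatorname{Im}\tau<\operatorname{Re}\tau-K\}$. By (10), $\omega\sqrt\varepsilon\,g(\varphi_0)\to(2\tau)^{-1/2}$ there.

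By Montel's theorem, $\varphi^s-\varphi_0$ converges along subsequences to a function $\phi$ with $|\tau|^2|\phi|+|\tau|^3|\dot\phi|\le R$. Dominated convergence in (14) shows that $\omega\sqrt\varepsilon\,g(\varphi^s)\to Z$ and $\omega\sqrt\varepsilon\,v^s\to U$, where

$$
Z=(2\tau)^{-1/2}e^{-i\phi},\qquad U=\mathcal K_1Z,\qquad \dot Z=-Z\,\mathcal K_2(U^2). \tag{19}
$$

This system contains neither $\beta$ nor $\chi$.

The contraction argument of Proposition 1 applies to (19), with $d=|\tau|$, $E=1$, $\dot\varphi_0=1/(2i\tau)$ and $L\phi=\dot\phi+\phi/\tau$. It works both on $H$ and on the union of $H$ with its complex conjugate, because each set is invariant under addition of $\Lambda$ and lies in $|\arg\tau|<3\pi/4$. We take $R$ and $K$ large enough for these problems too. Then $\phi$ is unique, so the limit exists without passing to subsequences and is uniform in $\beta$. Moreover, $Z$ and $U$ extend to the union, and $U=(2\tau)^{-1/2}(1+O(\tau^{-2}))$. By uniqueness they are real for real $\tau$.

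The reflection defining the unstable manifold gives the corresponding limits $Z^u(\tau)=iZ(-\tau)$ and $U^u(\tau)=iU(-\tau)$. Also $\rho(t)-t\to\xi(\tau)$, where $\xi=O(1/\tau)$ solves $Z^u(\tau+\xi)=Z(\tau)$. Consequently,

$$
\omega D(iT+\tau)\to D_\infty(\tau)=\Big(\frac1{2i\tau}+\dot\phi\Big)\Big[U^u\big(\tau+\xi(\tau)-\tfrac12\big)-U\big(\tau-\tfrac12\big)\Big]. \tag{20}
$$

Consider the half-strip $|\operatorname{Re}\tau|\le3$, $\operatorname{Im}\tau\le-K_1$. By (18), the function $f=e^{i\pi\tau}D_\infty$ is bounded there. By (15),

$$
f(\tau+1)-f(\tau)=O(\tau^{-3}),\qquad |\xi(\tau+1)-\xi(\tau)|\le C|\tau|^{3/2}|D_\infty(\tau)| .
$$

Let $F$ be any bounded holomorphic function on the half-strip. Integrating $\pi F(s)/(2i\sin^2\pi(s-\tau))$ around a half-strip of width one centered on $\operatorname{Re}\tau$ gives, for large $|\tau|$,

$$
|\dot F(\tau)|\le C\int e^{-2\pi|y|}\big|F(\tau+iy+\tfrac12)-F(\tau+iy-\tfrac12)\big|\,dy+Ce^{-2\pi|\tau|}.
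$$

Taking $F=f$ gives $\dot f=O(\tau^{-3})$. So there is a universal constant $\lambda\in\mathbb C$ such that

$$
D_\infty(\tau)=e^{-i\pi\tau}\big(\lambda+O(\tau^{-2})\big)\qquad(|\operatorname{Re}\tau|\le2). \tag{21}
$$

Taking $F=\xi$ and integrating from $-i\infty$ gives

$$
|\xi(\tau)|\le C|\tau|^{3/2}\big(|\lambda|+|\tau|^{-2}\big)e^{-\pi|\tau|}\qquad(|\operatorname{Re}\tau|\le1).
$$

Now evaluate (20) at $\tau+\frac12$ and use $\dot U^u=O(\tau^{-3/2})$. On the negative imaginary axis we obtain

$$
U^u(\tau)-U(\tau)=2\tau e^{-i\pi\tau}\big[\lambda\big(1+O(\tau^{-1})\big)+O(\tau^{-2})\big]. \tag{22}
$$

### 5.4 Positivity of the splitting constant

We show that $\lambda\ne0$ by computing the asymptotic series of $U^2$ in two ways. Put $\vartheta=-e^{-i\pi/4}\lambda$. Since $U^u(\tau)^2=-U(-\tau)^2$, equation (22) gives

$$
j(y):=U(iy)^2+U(-iy)^2=2\sqrt{2y}\,e^{-\pi y}\big[\vartheta\big(1+O(y^{-1})\big)+O(y^{-2})\big]
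$$

as $y\to+\infty$.

Apply Cauchy's formula to $U^2$ on the region $\{\operatorname{Re}s>0,\ |s|>R_1\}$, with $R_1$ large, using the kernel $(s-\tau)^{-1}-(s+\tau)^{-1}$. The result is

$$
U(\tau)^2=\frac1\pi\int_{R_1}^\infty\frac{\tau\,j(y)}{\tau^2+y^2}\,dy+P(\tau).
$$

The term $P$ comes from the semicircle $|s|=R_1$. It is odd and holomorphic at infinity. Expanding the kernel shows that, in $|\arg\tau|\le\pi/3$,

$$
U^2\sim\frac1{2\tau}\sum_{n\ge0}w_n(-\tau^{-2})^n,\qquad w_n=\frac2\pi\int_{R_1}^\infty y^{2n}j(y)\,dy+O(C^n).
$$

Inserting the estimate for $j$, we find

$$
w_n=\frac{4\sqrt2}{\pi^{5/2}}\,\frac{\Gamma(2n+\frac32)}{\pi^{2n}}\big[\vartheta\big(1+O(n^{-1})\big)+O(n^{-2})\big]. \tag{23}
$$

We next identify these coefficients with those of (6). Taking a square root, and using $2Z(\tau)=U(\tau+\frac12)+U(\tau-\frac12)$, gives expansions

$$
U\sim(2\tau)^{-1/2}\sum u_n(-\tau^{-2})^n,\qquad Z\sim(2\tau)^{-1/2}\sum z_n(-\tau^{-2})^n,
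$$

with $u_0=z_0=1$. By Taylor expansion under the integrals and (12), $\mathcal K_1$ and $\mathcal K_2$ act on such expansions as $1/\cosh(\partial_\tau/2)$ and $(\partial_\tau/2)/\sinh(\partial_\tau/2)$. Substitution in (19) yields exactly (6), with $r_n$ the coefficients of $2\tau\mathcal K_2(U^2)$.

All $c_j$ are positive, and

$$
s_j=\frac4{\pi^{2j+1}}\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^{2j+1}}\ge\pi^{-2j}.
$$

For $n\ge1$, (6) expresses $(4n-2)z_n$ as a polynomial in $z_0,\dots,z_{n-1}$ with nonnegative coefficients. All four sequences are therefore nonnegative. Keeping only the term containing $z_0$ in $u_n$ gives

$$
w_n\ge u_n\ge\frac{\Gamma(2n+\frac12)}{\sqrt\pi\,\pi^{2n}}\ge\frac cn\,\frac{\Gamma(2n+\frac32)}{\pi^{2n}} .
$$

If $\vartheta$ were zero, this would contradict (23). Hence $\vartheta\neq0$, and the positivity of $w_n$ gives $\vartheta=|\lambda|>0$. The limit (7) thus exists, and

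$$
\Theta=2\pi^{-5/2}|\lambda|>0. \tag{24}
$$

### 5.5 Lobes, flux and invariant curves

Return to (16), with $|\operatorname{Re}t|\le\frac32$ and $|\operatorname{Im}t|\le1$. By (17) and (18), the first term is $O(Y^{-2}e^{-\pi T})$, with a constant independent of $Y$. On the top side,

$$
\frac1{\sin\pi(s-t)}=-2ie^{i\pi(s-t)}\big(1+O(e^{-2\pi(T-Y)})\big).
$$

For fixed $Y$, (20) and (21) therefore give

$$
\lim_{h\to0}e^{\pi T}I_+(t)=\omega^{-1}e^{-i\pi t}\big(\lambda+O(Y^{-2})\big).
$$

By reality, $I_-(t)=\overline{I_+(\bar t)}$. Letting $h\to0$ and then $Y\to\infty$, we obtain uniformly

$$
e^{\pi T}D(t)\to\omega^{-1}\lambda e^{-i\pi t}+\omega\bar\lambda e^{i\pi t}. \tag{25}
$$

The derivatives also converge in the interior, by Cauchy's estimate.

The limit in (25) is a sinusoid of amplitude $2|\lambda|>0$. For small $h$, the function $D$ thus has a simple real zero $t_0$ near $[-1,0]$. By (15) and (25), the next zero is exactly $t_0+1$. These zeros are transverse heteroclinic points.

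The area element is $dx\,dy=(b/4\pi)\,|d\varphi\,dv|$, and $b/\sqrt\varepsilon\to2/\sqrt\pi$. The lobe between the two points therefore has area

$$
\frac b{4\pi\sqrt\varepsilon}\int_{t_0}^{t_0+1}|D|\,dt\sim\frac1{2\pi^{3/2}}\cdot\frac{4|\lambda|}{\pi}\,e^{-\pi T}=\Theta e^{-\pi T}.
$$

By (8),

$$
\pi T=\frac{(\frac\pi2-\beta)\tan\alpha}{2a-1}+O(h).
$$

The two values of $\beta$ give (5).

To construct $\mathcal C$ over one dipole and one gap, follow the unstable manifold up to parameter $\rho(t_0)$ and the stable manifold from parameter $t_0$ onwards. Both pieces are graphs, because $\dot\varphi^{u},\dot\varphi^{s}>0$. Complete the curve by applying $S$.

Since $\mathcal C$ is symmetric, $M\mathcal C=G\mathcal C$. This curve differs from $\mathcal C$ only in that each junction moves from $t_0$ to $t_0+1$, which produces the four lobes. The symmetry exchanges the two sides of $\mathcal C$, so exactly one lobe of each twin pair lies above it. This proves assertions 1 and 2 of Theorem 3.

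For assertion 3, we first show that every branch of every saddle contains a point heteroclinic to another saddle. For the branches along $\mathcal C$ this has just been proved. For the others, put $u=v-\sin\theta$. Expanding (2) gives

$$
G^2(\theta,u)=(\theta,u)+2\varepsilon\,\big(\sigma^2-\sin^2\theta-u^2,\ u\sin2\theta\big)+O(\varepsilon^2).
$$

The vector field has Hamiltonian $u(\sigma^2-\sin^2\theta-u^2/3)$. Its remaining separatrices are the dipole boundaries $u^2=3(\sigma^2-\sin^2\theta)$.

For a smooth family $\mathrm{id}+\varepsilon\mathcal X+O(\varepsilon^2)$, compact pieces of the stable and unstable manifolds converge to those of the corresponding saddle of $\mathcal X$ [18]. The remaining branches therefore cross $\theta=0$ or $\theta=\pi$. These lines are fixed by the involution $(\theta,u)\mapsto(-\theta,u)$, which conjugates $G$ to $G^{-1}$. The crossing points are thus heteroclinic.

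Suppose that an invariant Jordan curve meets $\mathcal C$. Being closed and invariant, it contains one of the saddles. The map $M^2=G^2$ preserves its orientation and has that saddle as an isolated fixed point. Take an adjacent maximal arc without fixed points. All its orbits run monotonically from one endpoint to the other, so the arc is an entire branch of the saddle. Since the branch contains a heteroclinic point, its other endpoint is another saddle. Lifting to the plane contradicts Lemma 1. This completes the proof of Theorem 3. ∎

## 6. Conclusions

The torus free barrier is a consequence of the symmetry of the SNM. Only an orbit of even period can coincide with its twin, and such an orbit must lie on the shearless curve if that curve exists. When these orbits are hyperbolic, the curve would have to consist of saddle connections, which the map does not admit. A nearly invariant curve survives in its place, and for every even period $q$ we bounded its flux by $C\exp(-c/b^q)$.

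For period two, the shearless curve is absent throughout $a>1/2$, $b>b_c$. Near the tip of the tongue, the flux is the sum of the two lobe areas in (5). Both are nonzero, and the dominant route moves from the dipoles to the gaps at $b/b_c=\sqrt2$.

The flux results are asymptotic in $b$. They give no certified error at the parameters of [9], and (5) excludes the limits $b/b_c\to1$ and $b/b_c\to\infty$. For small $b$, twin KAM curves persist far from the center, so (5) measures the exchange across the central barrier and not escape to infinity. For even periods greater than two we have only the upper bound, and the corresponding asymptotic formula remains open.
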